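# Hyperbolic Polytopes in $\mathbb R^{2n-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every convex polytope of finite volume in hyperbolic $n$-space admits a smooth isometric immersion into $\mathbb R^{2n-1}$, the least dimension that is possible even locally. The immersion extends to a neighborhood whose width depends only on $n$. This carries Poznyak's theorem on ideal polygons to all dimensions. We also immerse convex domains containing infinitely many disjoint horoballs, and the convex cores of some non-elementary hyperbolic manifolds. For $n=2$ we determine, up to homeomorphism of the circle, which sets are ideal boundaries of immersible convex domains.

## 1. Introduction

We study the convex domains of hyperbolic space $\mathbb H^n$, $n\ge2$, that can be realized in $\mathbb R^{2n-1}$. In outline the construction is as follows (Sections 2 and 3 give the details). In principal coordinates the metric of such a submanifold is
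$$g=\sum_{i=0}^{n-1}v_i^2\,dx_i^2,\qquad \sum_i v_i^2=1,$$
and the Gauss–Codazzi equations form the generalized sine-Gordon system. We solve this system from one function of one variable for each family of hyperplanes $x_i\pm x_j=\mathrm{const}$. The size of the domain of existence depends only on the $C^0$ norm of these functions. We may therefore switch off the data of the pseudosphere within a short interval. A thin tube then grows out of the pseudosphere, and it can be ended in a second pseudosphere. Joining many pseudospheres by such tubes gives the domains we want.

An open subset of $\mathbb H^n$ is called *immersible* if it has a $C^\infty$ isometric immersion into $\mathbb R^{2n-1}$. A *polytope* is the closed convex hull of finitely many points of $\mathbb H^n\cup\partial\mathbb H^n$. The *ideal boundary* of a set consists of its accumulation points in $\partial\mathbb H^n$.

Cartan [C] showed that no open subset of $\mathbb H^n$ immerses isometrically in $\mathbb R^{2n-2}$. Schur's pseudosphere [S] shows that an open horoball is immersible. For $n=2$ more is known.

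1. The whole plane is not immersible (Hilbert), and neither is a half-plane (Efimov [E]).
2. Polygons with finitely many ideal vertices can be immersed, and so can two special classes of polygons with countably many (Poznyak [P]).
3. There is an immersible convex domain containing two horodiscs (Kaidasov and Shikin [KS]).

For $n\ge3$ the local theory is due to Moore [M1], Tenenblat and Terng [TT], and Aminov [A]. Complete hyperbolic manifolds that are not simply connected cannot be immersed in $\mathbb R^{2n-1}$ (Xavier [X] in the non-elementary case, Nikolayevsky [N] in general). An immersion of all of $\mathbb H^n$ would have exponentially growing second fundamental form [DOV]. With one more dimension, Guimarães [G] immerses all of $\mathbb H^n$ in $\mathbb R^{2n}$, also by modifying the pseudosphere. As far as I know, the analogue of Poznyak's theorem in $\mathbb R^{2n-1}$ has remained open for every $n\ge3$. We prove it in a stronger form.

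**Theorem 1.1.** *There is $\delta=\delta(n)>0$ such that the $\delta$-neighborhood of every polytope in $\mathbb H^n$ is immersible. The same holds for the convex hull of sufficiently small horoballs centered at any finitely many prescribed ideal points.*

**Theorem 1.2.** *For every $n\ge2$ there is a complete hyperbolic $n$-manifold with fundamental group $\mathbb Z^{n-1}*\mathbb Z^{n-1}$ such that the $\delta$-neighborhood of its convex core immerses isometrically in $\mathbb R^{2n-1}$. There is an immersible convex domain that contains infinitely many disjoint horoballs and has uncountable ideal boundary.*

**Theorem 1.3.** *A closed set $E\subset\partial\mathbb H^2$ is carried by some homeomorphism of the circle onto the ideal boundary of an immersible convex domain if and only if $E$ is nowhere dense.*

These results do not decide Moore's conjecture that $\mathbb H^n$ itself is not immersible. A proof of that conjecture is announced in [M2], while [G] still states it as a conjecture. We make no use of it.

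The paper is organized as follows. In Section 2 we solve the characteristic initial value problem. In Section 3 we construct the tube joining two pseudospheres. In Section 4 we assemble these pieces along a tree. Theorem 1.1 is proved in Section 5. In Section 6 we work out a periodic example, which gives Theorems 1.2 and 1.3.

## 2. From Characteristic Data to Solutions

### 2.1 The Generalized Sine-Gordon System

Put $m=n-1$. Indices run from $0$ to $m$, and we write $x=(t,x')$ with $t=x_0$. Let $v$ be an $\mathbb R^n$-valued function, and let $\beta$ be an $n\times n$ matrix function with zero diagonal. Define
$$\Delta=\operatorname{diag}(dx_i),\qquad \theta=\Delta v,$$
$$\omega_{ij}=\beta_{ji}\,dx_i-\beta_{ij}\,dx_j,\qquad \eta_{ij}=\beta_{ij}\,dx_i-\beta_{ji}\,dx_j .$$
The matrices $\omega$ and $\eta$ are skew, and entry by entry we have
$$\omega\wedge\Delta+\Delta\wedge\eta=0,\qquad \eta\wedge\Delta+\Delta\wedge\omega=0. \tag{2.1}$$
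Set
$$P=d\omega+\omega\wedge\omega+\theta\wedge\theta^T,\qquad Q=d\eta+\eta\wedge\eta,\qquad R=dv+\eta v .$$

**Definition 2.1.** A smooth pair $(\beta,v)$ is a *solution* if $P$, $Q$, $R$ vanish and $|v|=1$. It is *positive* if all $v_i>0$.

For an arbitrary smooth pair, (2.1) gives $S:=d\theta+\omega\wedge\theta=-\Delta\wedge R$. Differentiating the definitions gives the Bianchi identities
$$\begin{aligned}
dR&=Qv-\eta\wedge R,\\
dQ&=Q\wedge\eta-\eta\wedge Q,\\
dP&=P\wedge\omega-\omega\wedge P+S\wedge\theta^T-\theta\wedge S^T .
\end{aligned}\tag{2.2}$$

**Remark 2.2.** Translates of solutions are solutions. A solution may also be reflected by $\iota(t,x')=(2\tau-t,x')$: compose all unknowns with $\iota$ and change the sign of each $\beta_{0i}$. This replaces $\eta$, $\omega$, $\theta$ by $\iota^*\eta$, $J(\iota^*\omega)J$, $J\iota^*\theta$, where $J=\operatorname{diag}(-1,1,\dots,1)$. Hence it preserves the equations.

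### 2.2 Characteristic Form

The linear functions $\alpha=x_i\mp x_j$, $i<j$, are called *roots*. With corresponding signs, put
$$q_\alpha=\beta_{ij}\pm\beta_{ji},\qquad Z_\alpha=(Q\pm P)_{ij}.$$
Then $(\eta\pm\omega)_{ij}=q_\alpha\,d\alpha$. We use $u=((q_\alpha),v)$ as the unknown.

**Lemma 2.3.** *There are 1-forms $\nu_\alpha$, whose coefficients are fixed quadratic polynomials in $u$, such that*
$$Z_\alpha=(dq_\alpha-\nu_\alpha)\wedge d\alpha .$$

*Proof.* With $A=\eta+\omega$ and $B=\eta-\omega$ we have
$$Q+P=dA+\tfrac12(A\wedge A+B\wedge B)+\theta\wedge\theta^T,$$
$$Q-P=dB+\tfrac12(A\wedge B+B\wedge A)-\theta\wedge\theta^T.$$
In the $(i,j)$ entry of the first line, the undifferentiated terms are quadratic multiples of $dx_i\wedge dx_j$ and of
$$(dx_i-dx_k)\wedge(dx_k-dx_j),\qquad (dx_i+dx_k)\wedge(dx_k+dx_j).$$
Each of these is divisible by $dx_i-dx_j$. In the second line they are multiples of $dx_i\wedge dx_j$ and of
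$$(dx_i-dx_k)\wedge(dx_k+dx_j),\qquad (dx_i+dx_k)\wedge(dx_k-dx_j).$$
Each of these is divisible by $dx_i+dx_j$. ∎

### 2.3 Existence and Uniqueness

For the roots $x_0\mp x_j$ put $w_\alpha=(1,0,\dots,0)$. For all other roots put $w_\alpha=\frac1m(0,1,2,\dots,m)$. In both cases $\alpha(w_\alpha)\ne0$. Define
$$\|x\|=\max_\alpha\left|\frac{\alpha(x)}{\alpha(w_\alpha)}\right|,\qquad \pi_\alpha x=\frac{\alpha(x)}{\alpha(w_\alpha)}\,w_\alpha,\qquad D_T=\{\|x\|\le T\}.$$
This is a norm, and $\|w_\alpha\|=1$ for every $\alpha$. So each projection $\pi_\alpha$ has operator norm at most $1$.

**Theorem 2.4.** *There are $T_0,C>0$, depending only on $n$, with the following property. Let $0<T\le T_0$, let $\phi_\alpha:[-T,T]\to[-1,1]$ be smooth, and let $v^*$ be a unit vector. Then there is exactly one solution on $D_T$ with all components of $u$ bounded by $2$ such that*
$$q_\alpha(sw_\alpha)=\phi_\alpha(s),\qquad v(0)=v^* .$$
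*It satisfies $|v-v^*|\le CT$.*

*Proof.* Throughout, $C$ depends only on $n$. By Lemma 2.3, any such solution satisfies
$$q_\alpha(x)=\phi_\alpha\!\left(\frac{\alpha(x)}{\alpha(w_\alpha)}\right)+\int_{[\pi_\alpha x,\,x]}\nu_\alpha,\qquad v(x)=v^*-\int_{[0,\,x]}\eta v. \tag{2.3}$$
The segments lie in $D_T$ and have length at most $CT$. Let $\mathcal Tu$ denote the right side of (2.3). For small $T_0$, the map $\mathcal T$ is a contraction of the set of continuous $u$ with components bounded by $2$. This gives uniqueness, a continuous fixed point, and the estimate for $v$.

*Smoothness.* Each integral in (2.3) has the form
$$\int_0^1 N\big(u(\gamma_sx)\big)(x-\pi x)\,ds,\qquad \gamma_s=(1-s)\pi+sI,$$
where $N$ is quadratic and $\pi$ is some $\pi_\alpha$ or $0$. Note that $\|\gamma_s\|\le1$. Let $[u]_j$ be the supremum of the operator norms, with respect to $\|\cdot\|$, of the $j$-th derivatives of the components of $u$.

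After $j$ differentiations, the $j$-th derivative of $u$ occurs linearly and still carries the factor $x-\pi x$. Hence
$$[\mathcal Tu]_j\le CT\,[u]_j+c_j .$$
Here $C$ is independent of $j$, and $c_j$ is controlled by the data and by $[u]_0,\dots,[u]_{j-1}$. If $CT_0\le\frac12$, induction on $j$ shows that the iterates $\mathcal T^k0$ are bounded in every $C^j$. So the fixed point is smooth.

*The remaining equations.* Put $E_\alpha=dq_\alpha-\nu_\alpha$. On a hyperplane $\alpha=\mathrm{const}$ the point $o=\pi_\alpha x$ is fixed, and (2.3) says that $E_\alpha$ annihilates the radial field $x-o$. Likewise $R$ annihilates the radial field from the origin. A 1-form $E$ with this property on a convex set satisfies
$$E_x(w)=\int_0^1 s\,(dE)_{o+s(x-o)}(x-o,w)\,ds. \tag{2.4}$$

Let $\mu=\sup_{D_T}(|P|+|Q|+|R|)$. By (2.2), $|dR|$ and $|dZ_\alpha|$ are at most $C\mu$. Since $dZ_\alpha=dE_\alpha\wedge d\alpha$, the restriction of $dE_\alpha$ to $\ker\alpha$ is also bounded by $C\mu$. By (2.4), both $R$ and the restriction of $E_\alpha$ to $\ker\alpha$ are bounded by $CT\mu$. That restriction determines $Z_\alpha$, and the $Z_\alpha$ determine the skew matrices $P$ and $Q$. Thus $\mu\le CT\mu$, and $\mu=0$ if $T_0$ is small.

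Finally $|v|=1$, because $dv=-\eta v$ and $\eta$ is skew. ∎

**Remark 2.5.** The argument is in the spirit of Darboux's existence theorems [D]. The problem with data on one non-characteristic line is treated by inverse scattering in [ABT]. We need data on the $t$-axis, which lies in characteristic hyperplanes when $n\ge3$. We also need $T_0$ to be independent of the derivatives of the data.

## 3. From Solutions to Necks

### 3.1 Solution to Immersion

We use the fundamental theorem of submanifolds [DT]. On a simply connected Riemannian manifold, consider a metric vector bundle with a compatible connection and a symmetric form $II$ with values in it. If the Gauss, Codazzi and Ricci equations hold, these are the normal bundle and second fundamental form of an isometric immersion into Euclidean space. That immersion is unique up to congruence.

**Lemma 3.1** (compare [M1, TT]). *A positive solution on a simply connected open set defines a metric $g=\sum\theta_i^2$ of curvature $-1$. It also defines an isometric immersion of $g$ into $\mathbb R^{2n-1}$, unique up to congruence.*

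*Proof.* Since $S=0$, the form $\omega$ is the Levi-Civita connection, and $P=0$ says that the curvature is $-1$. The connection $d+\eta$ on the trivial bundle $\mathbb R^n$ is flat, and $v$ is parallel. Take the subbundle $v^\perp$, of rank $n-1$, and put
$$\xi_i=e_i-v_iv,\qquad II=\sum_i v_i\,\xi_i\,dx_i^2=\sum_i e_i\,dx_i\otimes\theta_i-v\,g .$$
The Gauss equation holds because $\langle\xi_i,\xi_j\rangle=-v_iv_j$ for $i\ne j$. The Ricci equation holds because the bundle is flat and all shape operators are diagonal. The term $v\,g$ is parallel, and the Codazzi equation for the other term is the second identity in (2.1). ∎

**Example 3.2** (Schur's pseudosphere). Let $c=m^{-1/2}$. For $t<1$ put
$$\bar v_0=\tanh(1-t),\qquad \bar v_i=\bar\beta_{0i}=c\operatorname{sech}(1-t)\quad(i\ge1),$$
and let all other $\bar\beta_{ij}$ vanish. The equations reduce to
$$\bar v_i'=\bar\beta_{0i}\bar v_0,\qquad \bar v_0'=-\sum_{i\ge1}\bar\beta_{0i}\bar v_i,\qquad \bar\beta_{0i}'=\bar v_0\bar v_i,\qquad \bar\beta_{0i}\bar\beta_{0j}=\bar v_i\bar v_j ,$$
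so this is a positive solution.

We use the upper half-space model, with points $y=(y_0,y')$ and metric $|dy|^2/y_0^2$. The substitution
$$y_0=\cosh(1-t),\qquad y'=cx' \tag{3.1}$$
identifies the domain isometrically with the horoball $\{y_0>1\}$. Let $F$ be the resulting immersion of this horoball. The solution does not depend on $x'$, so composing $F$ with a horizontal translation gives a congruent immersion.

### 3.2 Attaching a Tube

**Lemma 3.3.** *There are $\rho,t_1,c_0>0$ and a solution on $\{t>-\rho,\ |x'|<\rho\}$ such that*

- a) *it equals the solution of Example 3.2 for $|t|<\rho$;*
- b) *for $t\ge t_1$ it is independent of $t$, and $\beta_{0i}=0$;*
- c) *all $v_i\ge c_0$;*
- d) *the $t$-axis is a geodesic, up to parametrization.*

*Proof.* Let $v^*=\bar v(0)$. Fix $T<\min(1,T_0)$ so small that the estimate $|v-v^*|\le CT$ implies $v_i\ge c_0>0$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ for $t\le T/4$ and to $0$ for $t\ge T/2$. Apply Theorem 2.4 with
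$$\phi_\alpha(t)=\chi(t)\,c\operatorname{sech}(1-t)\quad\text{for }\alpha=x_0\mp x_i,$$
and with $\phi_\alpha=0$ for the other roots.

By uniqueness, the solution equals that of Example 3.2 on $D_{T/4}$. On the $t$-axis we have $\omega_{0i}(\partial_t)=\beta_{i0}=0$, so the axis is a geodesic.

Let $\tau\in[5T/8,7T/8]$. On $(\tau,0)+D_{T/8}$ compare the solution with its reflection in $t=\tau$. For the roots $x_0\mp x_i$ both have zero data. The lines carrying the other data, and the center, lie in the hyperplane $t=\tau$, so those data agree as well. By Theorem 2.4 the two solutions coincide. Hence on $t=\tau$ the functions $\beta_{0i}$ vanish, and so do the $t$-derivatives of all other unknowns.

Since $\tau$ was arbitrary, the solution is independent of $t$ on
$$\{5T/8\le t\le 7T/8,\ \|(0,x')\|<T/8\}.$$
Choose $\rho\le T/8$ such that $|x'|<\rho$ implies $\|(0,x')\|<T/8$. Put $t_1=5T/8$, and continue the solution independently of $t$ for $t\ge7T/8$. ∎

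### 3.3 Joining Two Pseudospheres

Let $h=\cosh1$ and $H=\{y_0>h\}$. Let $\gamma$ be the vertical geodesic $y'=0$, and let $r$ be the distance to $\gamma$. The function $s=\log(h/|y|)$ is the arclength coordinate of the nearest point of $\gamma$. Note that $s<0$ on $H$.

**Proposition 3.4.** *There are $a,\ell_0>0$, depending only on $n$, with the following property. For $\ell\ge\ell_0$, let $\sigma$ be the reflection in the hyperplane $s=\ell/2$, and let*
$$N_\ell=\{-a<s<\ell+a,\ r<a\}.$$
*Then $F|_H$ extends to a smooth isometric immersion of $H\cup N_\ell\cup\sigma H$ into $\mathbb R^{2n-1}$ whose restriction to $\sigma H$ is congruent to $F\circ\sigma$.*

*Proof.* Take the solution of Lemma 3.3. Let $\ell_0$ be larger than twice the length of the axis from $0$ to $t_1$. Choose $t_2>t_1$ so that the length from $0$ to $t_2$ is $\ell/2$. Keep the part $t\le t_2$ and extend it by the reflection $\iota$ in $t=t_2$. By b), this gives a smooth positive solution on
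$$W=\{-\rho<t<2t_2+\rho,\ |x'|<\rho\}.$$
Let $G$ be its immersion, normalized by a) to equal $F$ for $|t|<\rho$. The map $\iota$ preserves $g$, $v$, $\eta$ and $II$. Hence $G=\Theta\circ G\circ\iota$ for some Euclidean isometry $\Theta$.

Choose $a<c_0\rho/2$. By c), a curve of length less than $2a$ that starts on the axis between $0$ and $2t_2$ has coordinate length less than $\rho$. It therefore stays in $W$.

Identify the normal spaces of $\gamma$ with those of the axis, using (3.1) at $s=0$ and parallel transport elsewhere. The normal exponential maps then define a map $\Phi:N_\ell\to W$. It is a local isometry, because both metrics have curvature $-1$ and both axes are geodesics. For $|s|<a$ it is the identification (3.1). Moreover $\Phi\circ\sigma=\iota\circ\Phi$, since these local isometries have the same 1-jet at the midpoint.

Thus $G\circ\Phi$ equals $F$ for $|s|<a$, and equals $\Theta\circ F\circ\sigma$ for $|s-\ell|<a$. These two regions contain $N_\ell\cap H$ and $N_\ell\cap\sigma H$, respectively. Since $H$ and $\sigma H$ are disjoint, the three maps fit together. ∎

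## 4. From Necks to Convex Domains

### 4.1 The Convex Hull of Two Horoballs

**Lemma 4.1.** *Let $B=\{y_0\ge1\}$, and let $B'$ be the closed horoball centered at $0$ of Euclidean diameter $\varepsilon<1$. Let $K$ be their closed convex hull.*

- a) *If $y\in K\setminus B$, then $|y'|\le\varepsilon/2+y_0^2<2$.*
- b) *If $y\in K\setminus(B\cup B')$, then $\sinh d(y,\gamma)\le9\,e^{-d(y,B\cup B')}$.*

*Proof.* a) Let $z$ be a point of the boundary plane with $|z|^2\ge1+\varepsilon$. The hyperbolic half-space $\{|y-z|\ge1\}$ contains $B$ and $B'$, and hence $K$.

Let $y\in K$ with $y_0<1$. The choice $z=(0,y')$ excludes $|y'|^2\ge1+\varepsilon$. Now take $z$ of length $\sqrt{1+\varepsilon}$ in the direction of $y'$. This gives
$$|y'|\le\sqrt{1+\varepsilon}-\sqrt{1-y_0^2}\le\varepsilon/2+y_0^2 .$$

b) The reflection in $|y|^2=\varepsilon$ preserves $\gamma$ and exchanges $B$ and $B'$. So we may assume $|y|^2\ge\varepsilon$. By a),
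$$\sqrt\varepsilon\le y_0+|y'|\le2y_0+\tfrac12\sqrt\varepsilon .$$
Hence $\varepsilon\le16y_0^2$ and $|y'|\le9y_0^2$. The claim follows from $\sinh d(y,\gamma)=|y'|/y_0$ and $y_0=e^{-d(y,B)}$. ∎

We now fix the constants. Put $\delta=\frac12\min(a,1)$, choose $b>\delta$ with $9e^{\delta-b}<a/2$, and put $L=2b+\ell_0$. For a closed horoball $B$, let $B^+$ denote its open $b$-neighborhood.

**Corollary 4.2.** *Suppose that $B^+=H$ and $B'^+=\sigma H$, in the notation of Proposition 3.4. Then the closed $\delta$-neighborhood of the closed convex hull of $B\cup B'$ lies in $H\cup N_\ell\cup\sigma H$.*

*Proof.* Let $y\notin H\cup\sigma H$ be within distance $\delta$ of a point $p$ of the hull. Then $d(p,B\cup B')\ge b-\delta$. Lemma 4.1 b) gives $d(p,\gamma)<a/2$, so $r(y)<a$. Also $|y|=y_0\cosh r<h\cosh a$, so $s(y)>-\log\cosh a>-a$. By symmetry $s(y)<\ell+a$. ∎

### 4.2 Trees of Horoballs

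**Definition 4.3.** Take a tree with at least one edge, not necessarily locally finite, and assign a closed horoball $B_k$ to each vertex $k$. We call this a *separated tree of horoballs* if

1. adjacent horoballs are at distance at least $L$;
2. for each $k$, the points of $\partial B_k$ nearest to its different neighbors are at least $7$ apart in the flat metric of $\partial B_k$.

Nothing further is assumed about non-adjacent horoballs. We need the following form of the Cartan–Hadamard theorem [BH, Proposition II.4.14]. If a map from a complete connected length space to $\mathbb H^n$ is locally an isometric embedding, then it is an isometric embedding, and its image is convex.

**Theorem 4.4.** *The horoballs of a separated tree are pairwise disjoint, and the open $\delta$-neighborhood of their convex hull is immersible.*

*Proof.* For an edge $e=kl$, let $K_e$ be the closed convex hull of $B_k\cup B_l$. Let $X_k$ and $X_e$ be the closed $\delta$-neighborhoods of $B_k$ and $K_e$. All these sets are convex. Form an abstract length space $X$ from the disjoint union of the $X_e$ by identifying, for each $k$, all copies of $X_k$.

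*The space $X$ embeds in $\mathbb H^n$.* Call the closure of $X_e\setminus(X_k\cup X_l)$ the *bridge* of $e$. Normalize $B_k=\{y_0\ge1\}$, and let $z_l$ be the center of a neighbor $B_l$. By Lemma 4.1 a), and because $\sinh\delta<1$, the bridge of $kl$ meets $X_k$ only within the disc
$$\{y_0=e^{-\delta},\ |y'-z_l|\le3\}.$$
The points $z_l$ are at least $7$ apart. So different discs are at hyperbolic distance at least $2\operatorname{arsinh}\frac12>0.9$.

A path in $X$ from one bridge to another must cross some $X_k$ between two such discs. Consequently every ball of radius $0.1$ in $X$ is isometric to a ball in a single $X_e$. Thus $X$ is complete, and the natural map $X\to\mathbb H^n$ is locally an isometric embedding. It is therefore an isometric embedding. In particular the $B_k$ are disjoint.

The same argument with $0$ in place of $\delta$ shows that $K=\bigcup K_e$ is closed and convex. So $K$ is the closed convex hull of the horoballs, and its open $\delta$-neighborhood lies in $X$.

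*The immersion.* Call an immersion of $B_k^+$ *standard* if it is congruent to $F\circ\varphi$, where $\varphi$ is an isometry of $\mathbb H^n$ with $\varphi(B_k^+)=H$. Choose a root of the tree and a standard immersion for it.

Suppose a standard immersion $f_k$ has been chosen, and let $l$ be a child of $k$. By Example 3.2 we may compose $\varphi$ with a horizontal translation. So we may assume that $\varphi$ takes the center of $B_l$ to $0$. Then $\varphi(B_l^+)=\sigma H$, with
$$\ell=d(B_k,B_l)-2b\ge\ell_0 .$$
Proposition 3.4 extends $f_k$ to an immersion $f_e$ whose restriction $f_l$ to $B_l^+$ is standard. By Corollary 4.2, $f_e$ is defined on a neighborhood of $X_e$.

Proceeding through the tree, we obtain maps $f_e|_{X_e}$ that agree on the sets $X_k$. They define a map $f:X\to\mathbb R^{2n-1}$. Every point of $X$ has a neighborhood contained in a single $X_e$. Hence $f$ is a smooth isometric immersion on the interior of $X$. ∎

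**Remark 4.5.** Multiply the second fundamental form of this immersion by $\sqrt{1+\kappa}$, where $\kappa>-1$. The result satisfies the Gauss, Codazzi and Ricci equations for ambient curvature $\kappa$. So the same domains immerse in every simply connected $(2n-1)$-dimensional space form of curvature greater than $-1$.

## 5. An $n$-Dimensional Version of Poznyak's Theorem

*Proof of Theorem 1.1.* Let the polytope be the hull of points $p_1,\dots,p_j\in\mathbb H^n$ and distinct ideal points $z_1,\dots,z_k$. Adding an ideal point if necessary, we may assume $k\ge1$. Choose the upper half-space model so that no $z_i$ is $\infty$.

Let $B_0=\{y_0\ge\lambda\}$. For small $\lambda$, this horoball contains $p_1,\dots,p_j$, and the points $z_i$ are at least $7\lambda$ apart. Let $B_i$ be any horoball centered at $z_i$ of Euclidean diameter at most $\lambda e^{-L}$.

The star with center $B_0$ and leaves $B_1,\dots,B_k$ is a separated tree. Its closed convex hull contains the polytope, and it contains the convex hull of $B_1,\dots,B_k$. Both assertions now follow from Theorem 4.4. ∎

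## 6. A Periodic Example: Two Pseudospheres and One Neck

We first check that $F$ is periodic. Let $E_0,\dots,E_m$ be its unit principal directions, and let $i\ge1$. Along an $x_i$-line the form $\eta$ vanishes, so the normal field $\xi_i$ is parallel. The Gauss and Weingarten formulas give
$$\partial_iE_i=-\bar v_iE_0+\xi_i,\qquad \partial_iE_0=\bar v_iE_i,\qquad \partial_i\xi_i=-(1-\bar v_i^2)E_i .$$
Hence $\partial_i^2E_i=-E_i$. Since $\partial_iF=\bar v_iE_i$, the map $F$ has period $2\pi$ in $x_i$.

*Proof of Theorem 1.2.* Let $B=\{y_0\ge he^b\}$, so that $B^+=H$. Take $\ell=\ell_0$, and let $f_e$ be the immersion of Proposition 3.4. Choose an integer $k$ with $2\pi ck\ge7he^b$. Let $\Lambda$ be the group of horizontal translations by $2\pi ck\,\mathbb Z^{m}$, and put $\Lambda'=\sigma\Lambda\sigma$. Then $f_e|_H$ is $\Lambda$-invariant and $f_e|_{\sigma H}$ is $\Lambda'$-invariant.

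The abstract free product $\Gamma=\Lambda*\Lambda'$ acts on $\mathbb H^n$. It also acts on its Bass–Serre tree, which has vertex set $\Gamma/\Lambda\sqcup\Gamma/\Lambda'$ and edge set $\Gamma$. Assign $gB$ to the vertex $g\Lambda$, and $g\sigma B$ to the vertex $g\Lambda'$. This is a separated tree of horoballs.

By the proof of Theorem 4.4, the space $X$ embeds equivariantly in $\mathbb H^n$. Every $g\ne1$ moves a bridge off itself. Hence $\Gamma$ acts faithfully and discretely. It is torsion-free, so $\mathbb H^n/\Gamma$ is a complete hyperbolic manifold.

The maps $f_e\circ g^{-1}$ on $gX_e$ agree on the common horoballs. They therefore define a $\Gamma$-invariant isometric immersion of the interior of $X$. The hull $K$ is closed, convex and invariant, so $K/\Gamma$ contains the convex core. Thus the immersion descends to the $\delta$-neighborhood of the convex core.

Finally, $K$ contains infinitely many disjoint horoballs. Its ideal boundary contains the limit set of the non-elementary group $\Gamma$, which is uncountable. ∎

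By [X], the complete manifold $\mathbb H^n/\Gamma$ itself has no isometric immersion into $\mathbb R^{2n-1}$.

*Proof of Theorem 1.3.* If the ideal boundary of a convex domain contains an arc, then the domain contains a half-plane. By Efimov's theorem [E], a hyperbolic half-plane has no $C^4$ isometric immersion into $\mathbb R^3$. So the condition is necessary.

Conversely, take $n=2$ in the example above. By Hilbert's theorem $K\ne\mathbb H^2$, so the limit set of $\Gamma$ is not the whole circle. Since $\Gamma$ is a non-elementary Fuchsian group, its limit set is then a Cantor set.

A closed nowhere dense set $E$ lies in some Cantor subset of the circle. Any two Cantor subsets are related by a homeomorphism of the circle. So some homeomorphism $\psi$ carries $E$ into the limit set of $\Gamma$. Take the convex hull of $\psi(E)$ and one point of $K$. Its open $\delta$-neighborhood is convex and has ideal boundary $\psi(E)$. It lies in the interior of $X$, so it is immersible. ∎
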